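\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thIntro}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\res}{res}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\st}{\mathsf{t}}
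\newcommand{\ext}{{\textstyle\bigwedge}}

\title{\bf Derived representations for closed surfaces\\ and their Witten--Reshetikhin--Turaev factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Faitg made the quantum moduli algebras of a ribbon Hopf algebra $H$ act on Ext spaces, and deduced knot invariants and the derived mapping class group representations of Lentner--Mierach--Schweigert--Sommerh\"auser. We strengthen these results in two ways. First, the skein algebra of the closed surface acts on these spaces, with no finiteness assumption on $H$. Second, we compute the derived representations of the small quantum group of any simple Lie algebra at odd roots of unity, in every genus, up to torsion over the cohomology ring. They are the tensor product of the Witten--Reshetikhin--Turaev (WRT) representation with an exterior algebra on the homology of the surface. For $\mathfrak{sl}_2$ the answer is exact in every positive degree. As a by-product, the Hennings invariant of a rational homology sphere $\mathsf M$ is $|H_1(\mathsf M)|^r$ times its WRT invariant, where $r$ is the number of positive roots.
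\end{abstract}

\section{Introduction}

\subsection{Context}
A non-semisimple Hopf algebra has cohomology, and quantum topology attaches this cohomology to surfaces. Let $H$ be a finite-dimensional factorizable ribbon Hopf algebra over a field $\Bbbk$, and let $L$ be $H^*$ with the coadjoint action. By a theorem of Lentner, Mierach, Schweigert and Sommerh\"auser \cite{LMSS}, the mapping class group of the closed surface $\Sigma_g$ acts projectively on
\[ V^m(\Sigma_g)=\Ext^m_H(\Bbbk,L^{\otimes g}),\qquad m\geq 0 .\]
For $m=0$ this is Lyubashenko's representation \cite{Lyu}. Homotopy coherent actions were obtained in \cite{SW}, and three-dimensional theories in \cite{CN,Neg}.

Our starting point is the paper \cite{Fai}, which has three main theorems. The first lets the quantum moduli algebra $\cL^{\inv}_{g,n}(H)$ of a surface with one boundary circle act on such Ext spaces. The second says that, for finite-dimensional $H$, the operator attached to a \emph{knot} does not change when the knot slides across a disc glued to this circle. The third recovers the representations of \cite{LMSS} inside the moduli algebra.

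Two problems remain. The boundary is closed only for knots and under finiteness assumptions; the statements for links and skein algebras appear in \cite{Fai} as expectations. More seriously, none of these constructions says \emph{which} representations one gets. For Drinfeld doubles of finite groups in positive characteristic this was worked out recently in \cite{LMSS2}. For quantum groups, Lachowska and Qi \cite{LQ} computed the spaces for $\mathfrak{sl}_2$ in genus $1$ and partly described the action of the modular group. We know of no computation of the action in positive degree and genus at least $2$. In outline, we do the following.

\smallskip
(1) We close the boundary for all ribbon Hopf algebras and all ribbon graphs (Theorem \ref{introClosing}).

\smallskip
(2) For the small quantum group of any simple Lie algebra, we determine the derived representations at the generic point of the nilpotent cone (Theorem \ref{introGeneric}). For $\mathfrak{sl}_2$ we determine them in each positive degree (Theorem \ref{introSl2}).

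\smallskip
(3) We deduce a formula for the Hennings invariant in every rank (Theorem \ref{introHennings}).

\subsection{Detailed summary of results}
Let $\Sigma_{g,n}$ be the oriented surface of genus $g$ with $n$ punctures, and let $\Sigma_{g,n}^\circ$ be the complement of an open disc in it. Given a ribbon Hopf algebra $H$ with restricted dual $H^\circ$, and $H$-modules $X,X_1,\ldots,X_n$, the algebra $\cL_{g,n}^{\inv}(H)$ acts on
\[ V^m(\Sigma^X_{g,X_1,\ldots,X_n})=\Ext^m_H\bigl(X,(H^\circ)^{\otimes g}\otimes X_1\otimes\cdots\otimes X_n\bigr) \]
by \cite[Thm.\,4.12]{Fai}. A \emph{decorated graph} is a ribbon graph without endpoints, colored by finite-dimensional $H$-modules, except that knot components may instead be colored by invariant elements of $H^\circ$. Such a graph in $\Sigma^\circ_{g,n}\times[0,1]$ defines an element of $\cL_{g,n}^{\inv}(H)$.

\begin{thIntro}\label{introClosing}{\em (Thm.\,\ref{thmClosing})}
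Let $H$ be any ribbon Hopf algebra and $X_1,\ldots,X_n$ any $H$-modules. For all $m\ge0$, the action of a decorated graph on $V^m(\Sigma^\Bbbk_{g,X_1,\ldots,X_n})$ depends only on its isotopy class in $\Sigma_{g,n}\times[0,1]$. In particular the skein algebra of $\Sigma_{g,n}$ acts on this space.
\end{thIntro}

\noindent This contains \cite[Thm.\,2]{Fai} and proves the extensions predicted in \cite[Rmk.\,5.12, \S5.3.1]{Fai}. The prediction of \cite[\S5.3.2]{Fai} on the Kauffman bracket follows too (Corollary \ref{corKauffman}). One might hope that the ordinary quantum Hamiltonian reduction of $\cL_{g,n}(H)$ acts as well, but this is false (Corollary \ref{corNoReduction}).

\smallskip
Now let $\mathfrak g$ be a complex simple Lie algebra with $r$ positive roots, and let $u$ be its small quantum group at a root of unity of order $\ell$. We assume that $\ell$ is odd, larger than the Coxeter number, prime to the determinant of the Cartan matrix, and prime to $3$ in type $G_2$. Then $u$ is factorizable, and $\cO=\Ext^\bullet_u(\CC,\CC)$ is the ring of functions on the nilpotent cone of $\mathfrak g$. Denote by $\KK$ its field of fractions. The graded space $V^\bullet(\Sigma_g)$ is a finitely generated $\cO$-module, and mapping classes act $\cO$-linearly.

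Let $Z_\cA(\Sigma_g)$ be the WRT representation for the same $\mathfrak g$ and the same root of unity, in its projective version (colors in the root lattice). Put
\[ \mathcal F_g=\ext\bigl(H_1(\Sigma_g;\CC)\otimes\CC^r\bigr),\qquad E=Z_\cA(\Sigma_g)\otimes\mathcal F_g=E^{\bar0}\oplus E^{\bar1}, \]
where the $k$-th exterior power is given the parity of $k+rg$.

\begin{thIntro}\label{introGeneric}{\em (Thm.\,\ref{thmGeneric} and Cor.\,\ref{corLargeDegree})}
For all $g\geq1$ there is a parity-preserving isomorphism of projective representations of $\MCG(\Sigma_g)$
\[ \KK\otimes_\cO V^\bullet(\Sigma_g)\;\cong\;\KK\otimes_\CC\Bigl(Z_\cA(\Sigma_g)\otimes\ext\bigl(H_1(\Sigma_g;\CC)\otimes\CC^r\bigr)\Bigr). \]
Consequently $V^m(\Sigma_g)$, whose dimension grows like $m^{2r-1}$, has a subrepresentation of codimension $O(m^{2r-2})$ which is a direct sum of copies of $E^{\bar m}$.
\end{thIntro}

\begin{thIntro}\label{introSl2}{\em (Thm.\,\ref{thmSl2})}
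Let $\mathfrak g=\mathfrak{sl}_2$ and let $\ell\ge3$ be odd. For all $g\geq 1$ and all $m\geq1$,
\[ V^m(\Sigma_g)\;\cong\;\Bigl(Z_\cA(\Sigma_g)\otimes\bigoplus_{k\equiv g+m\ (\mathrm{mod}\ 2)}\ext^kH_1(\Sigma_g;\CC)\Bigr)^{\oplus(m+1)} \]
as projective representations of $\MCG(\Sigma_g)$. As a module over $\cL_{g,0}^{\inv}(u)$, this space is a sum of $m+1$ copies of a simple module which depends only on the parity of $m$.
\end{thIntro}

\noindent In rank at least $2$ the localization in Theorem \ref{introGeneric} cannot be dropped, because there is torsion in infinitely many degrees (Remark \ref{rmkTorsion}). We do not determine this torsion.

The proofs rest on a braided monoidal functor from $u$-modules to the product of the WRT category with super vector spaces. We show that it sends $L$, with all its structure, to the product of the semisimple coend with an exterior algebra on $2r$ generators (Theorem \ref{thmFactorization}). This also applies to surgery invariants. Let $\psi$ be the Hennings invariant of $u$ and $\tau$ the projective WRT invariant, both equal to $1$ on $S^3$.

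\begin{thIntro}\label{introHennings}{\em (Thm.\,\ref{thmHennings})}
For every rational homology sphere $\mathsf M$ we have $\psi(\mathsf M)=|H_1(\mathsf M;\mathbb Z)|^r\,\tau(\mathsf M)$.
\end{thIntro}

\noindent For $\mathfrak{sl}_2$ this was conjectured by Kerler and proved in \cite{CKS}. In higher rank it was known for integral homology spheres \cite{CDGS}.

\begin{remark}
The idea that the non-semisimple theory for $\mathfrak{sl}_2$ contains a product of the WRT theory with a homological theory is Kerler's. He found such a summand in the center of $u$ \cite{Ker95}, and he identified the theory of the exterior algebra on two generators with $\ext H_1$ \cite{Ker03}; Lemma \ref{lemFock} reproves the part of this that we need. Related expectations come from physics \cite{CDGG}, and an exterior algebra on $2r$ generators is visible in the description of the Hochschild cohomology of $u$ by polyvector fields \cite{BL}. Our functor is a central localization in the sense of \cite{Bal}. It resembles the Duflo--Serganova functor and the ``One Tree Island'' functor of modular representation theory. Theorem \ref{introClosing} is the elementary part of the paper. It is in the spirit of the derived TQFT for modular categories \cite{Neg} and of the derived skein theory of \cite{Bai}.
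\end{remark}

\section{Boundary closure}\label{secClosing}
\noindent\textbf{Assumption:} in this section $H$ is a ribbon Hopf algebra with bijective antipode over a field $\Bbbk$, of any dimension. Conventions are those of \cite{Fai}; the right action of $H$ is written $\triangleleft$.

\subsection{An ideal which acts by zero}
Write $\cL=\cL_{g,n}(H)$ and $M=(H^\circ)^{\otimes g}\otimes X_1\otimes\cdots\otimes X_n$. Then $\cL$ is an algebra in right $H$-modules, and its action $\rho:\cL\otimes M\to M$ is $H$-linear \cite[Prop.\,4.10]{Fai}. An element $a\in\cL^{\inv}$ acts on $\Ext_H^m(X,M)$ through its action on the values of cocycles.

The algebra $\cL_{0,1}=\cL_{0,1}(H)$ is $H^\circ$ as a vector space, and its unit is $\varepsilon$. A based knot $\mathbf K$ gives an $H$-linear map $\mathfrak i_{\mathbf K}:\cL_{0,1}\to\cL$. Let $\partial$ be the positively oriented boundary loop, and put $\Phi(\varphi)=(\varphi\otimes\id)(RR_{21})$. We use two facts, namely Lemma 4.8 and Proposition C.1 of \cite{Fai}.
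\begin{enumerate}[label=(B\arabic*),itemsep=0em]
\item For any right $H$-module $P$, the map $\kappa_P:\cL_{0,1}\otimes P\to P$, $\varphi\otimes p\mapsto p\triangleleft S^{-1}(\Phi(\varphi))$, is $H$-linear. It is natural in $P$, and $\kappa_\Bbbk(\varphi\otimes1)=\varphi(1)$.
\item For $w\in M$ we have $\mathfrak i_\partial(\varphi)\cdot w=\kappa_M(\varphi\otimes w)$.
\end{enumerate}
Let $\cL^+_{0,1}=\{\varphi\mid\varphi(1)=0\}$. Define $\mathcal J$ to be the two-sided ideal of $\cL^{\inv}$ generated by the elements
\[ \textstyle\sum_i a_i\,\mathfrak i_\partial(\varphi_i)\quad\text{with}\quad \sum_i a_i\otimes\varphi_i\in(\cL\otimes\cL_{0,1}^+)^{\inv}. \]
It is important that invariants are taken before multiplying.

\begin{proposition}\label{propIdeal}
The ideal $\mathcal J$ annihilates $\Ext^m_H(\Bbbk,M)$ for all $m\geq0$.
\end{proposition}
\begin{proof}
Let $a=\sum a_i\mathfrak i_\partial(\varphi_i)$ be a generator, and let $(P_\bullet,d)$ be a projective resolution of $\Bbbk$. Define
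\[ \zeta_m:P_m\to\cL\otimes P_m,\qquad p\mapsto\textstyle\sum_i a_i\otimes\kappa_{P_m}(\varphi_i\otimes p). \]
By (B1) and the invariance of $\sum a_i\otimes\varphi_i$, this is an $H$-linear chain map from $P_\bullet$ to the resolution $\cL\otimes P_\bullet$ of $\cL$. It lifts the zero map $\Bbbk\to\cL$, since $\varphi_i(1)=0$. As $P_\bullet$ is projective, there are $H$-linear maps $h_m$ with $\zeta_m=(\id\otimes d)h_m+h_{m-1}d$ and $h_{-1}=0$. Let $f:P_m\to M$ be a cocycle. Then (B2) and the naturality of $\kappa$ give
\[ a\cdot f=\rho\circ(\id\otimes f)\circ\zeta_m=\rho\circ(\id\otimes f)\circ h_{m-1}\circ d, \]
which is a coboundary.
\end{proof}

\subsection{Ribbon graphs and skein algebras}
We identify $\cL$ with the stated skein algebra of $\Sigma^\circ_{g,n}$ \cite[\S6]{BFR}, \cite[\S5.1.3]{Fai}. Let $G$ be a decorated graph with $k$ components colored by invariant forms $\chi_1,\ldots,\chi_k$. Pull one point of each of these components to the boundary, at distinct heights, and open the component there. Coloring the opened components by arbitrary modules and states gives a dinatural family. By \cite[Lem.\,5.2]{Fai} it defines an $H$-linear map $\cL_{0,1}^{\otimes k}\to\cL$, and we let $\mathbb W(G)\in\cL^{\inv}$ be the image of $\chi_1\otimes\cdots\otimes\chi_k$.

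This is the extension of the Wilson loop map indicated in \cite[Rmk.\,5.12]{Fai}, and it does not depend on the choices. Indeed, reordering the heights acts on the colors by the braiding, which is trivial on invariant vectors. A change of basepoint is covered by the proof of \cite[Prop.\,5.5]{Fai}, which only moves coupons along the component concerned.

\begin{lemma}\label{lemSlide}
If $G$ and $G'$ are isotopic in $\Sigma_{g,n}\times[0,1]$, then $\mathbb W(G')-\mathbb W(G)\in\mathcal J$.
\end{lemma}
\begin{proof}
By general position we may assume that $G'$ is obtained by sweeping one edge of $G$ once across the disc. Then $G'$ is a band sum $G\#\partial$, where $\partial$ has the surface framing. The inverse move adds the loop with the opposite orientation. So, exchanging $G$ and $G'$ if necessary, we may assume that $\partial$ is positively oriented. Put $\partial$ above $G$ and above the chosen basepoints, and let the band run up along the boundary to the basepoint of $\partial$. The same band defines $G\#\mathbf K$ for every positively oriented based loop $\mathbf K$ at that height.

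Cut the two sides of the band at the boundary, using the stated skein relations. The graph falls into a lower part, which does not depend on $\mathbf K$, and an upper part, which is the opened loop $\mathbf K$. Their new states are summed against a coevaluation, and a coevaluation is an invariant tensor. Record the lower part in $\cL$, and record the states of the upper part as a matrix coefficient in $\cL_{0,1}$. The result is $H$-linear in the states of the $k$ opened components. It is also dinatural, because a coupon can be moved through a coevaluation and through a matrix coefficient. We thus obtain an $H$-linear map $\cL_{0,1}^{\otimes k}\to\cL\otimes\cL_{0,1}$. The image $\sum a_i\otimes\varphi_i$ of $\chi_1\otimes\cdots\otimes\chi_k$ is invariant and independent of $\mathbf K$, and
\[ \mathbb W(G\#\mathbf K)=\textstyle\sum_i a_i\,\mathfrak i_{\mathbf K}(\varphi_i). \]
For the trivial loop this reads $\mathbb W(G)=\sum a_i\varphi_i(1)$. Therefore
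\[ \mathbb W(G')-\mathbb W(G)=\textstyle\sum_i a_i\,\mathfrak i_\partial\bigl(\varphi_i-\varphi_i(1)\varepsilon\bigr). \]
The map $\varphi\mapsto\varphi-\varphi(1)\varepsilon$ is an $H$-linear projection onto $\cL_{0,1}^+$, so this element lies in $\mathcal J$.
\end{proof}

The skein algebra of $\Sigma_{g,n}$ is the quotient of that of $\Sigma^\circ_{g,n}$ by the sweeping move. Hence Proposition \ref{propIdeal} and Lemma \ref{lemSlide} prove:

\begin{theorem}\label{thmClosing}
For all $m\ge 0$, the operator $\mathbb W(G)$ on $V^m(\Sigma^\Bbbk_{g,X_1,\ldots,X_n})$ depends only on the isotopy class of $G$ in $\Sigma_{g,n}\times[0,1]$. These operators define a representation of the skein algebra of $\Sigma_{g,n}$.
\end{theorem}

\begin{corollary}\label{corKauffman}
Let $\epsilon$ be a root of unity of order $4p$ with $p\geq2$, and let $\overline U$ be the restricted quantum group of $\mathfrak{sl}_2$ at $\epsilon^2$. The representation of the Kauffman bracket skein algebra $\mathcal S_\epsilon(\Sigma^\circ_{g,0})$ on $\Ext^m_{\overline U}(\CC,(\overline U{}^*)^{\otimes g})$ given in \cite[\S5.3.2]{Fai} descends to $\mathcal S_\epsilon(\Sigma_g)$.
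\end{corollary}
\begin{proof}
The algebra $\cL_{g,0}(\overline U)$ and its action are defined with the $R$-matrix of the ribbon Hopf algebra $\widetilde U$ obtained by adjoining a square root of $K$, and $RR_{21}\in\overline U{}^{\otimes2}$ \cite[\S4]{FGST}. Restriction of linear forms from $\widetilde U$ to $\overline U$ is onto, and by construction it respects the products, the actions and the link elements. So (B1), (B2) and Lemma \ref{lemSlide} pass from $\widetilde U$ to $\overline U$. The proof of Proposition \ref{propIdeal} does not use the $R$-matrix otherwise, so it applies to $\overline U$.
\end{proof}

\section{Reminder on coends and small quantum groups}

\subsection{The coend and the mapping class group}\label{secCoend}
Let $\cC$ be a modular category over $\CC$, not necessarily semisimple, with braiding $c$ and twist $\theta$. Let $i_X:X^*\otimes X\to L$ be its coend. It is a Hopf algebra $(L,\mu,\eta,\Delta,\varepsilon,S)$ in $\cC$, with a pairing $\omega$ and a form $\vartheta$, determined by
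\begin{align*}
\mu(i_X\otimes i_Y)&=i_{X\otimes Y}(c_{X^*\otimes X,Y^*}\otimes\id),&
\Delta i_X&=(i_X\otimes i_X)(\id\otimes\mathrm{coev}_X\otimes\id),\\
\omega(i_X\otimes i_Y)&=(\mathrm{ev}_X\otimes\mathrm{ev}_Y)(\id\otimes c_{Y^*,X}c_{X,Y^*}\otimes\id),&
\vartheta i_X&=\mathrm{ev}_X(\id\otimes\theta_X).
\end{align*}
Let $\bar\vartheta$ be the convolution inverse of $\vartheta$, and put $\st=(\id\otimes\vartheta)\Delta$. The following facts are standard \cite{Lyu,KL,Maj}.
\begin{enumerate}[label=(L\arabic*),itemsep=0em]
\item $\omega$ is a non-degenerate Hopf pairing.
\item $\bar\vartheta\circ\mu=\omega\circ(\st^{-1}\otimes\st^{-1})$. This restates the formula for the twist of a tensor product.
\item (Braided commutativity.) There is an isomorphism $\sigma_X:X\otimes L\to L\otimes X$, natural in $X$, with $\sigma_\one=\id$ and $\mu\sigma_L=\mu$.
\item There is a unique two-sided integral $\Lambda:\one\to L$ with $\bar\vartheta\Lambda=1$.
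\end{enumerate}

Let $\alpha_i,\beta_i,\gamma_i$ be the Lickorish curves on $\Sigma^\circ_g=\Sigma^\circ_{g,0}$. In a symplectic basis of $H_1(\Sigma_g)$, their classes are $a_i$, $b_i$ and $a_i-a_{i+1}$. In Lyubashenko's representation their Dehn twists act on $L^{\otimes g}$ by
\begin{equation}\label{eqTwists}
\st_\alpha=\st,\qquad \st_\beta=\mu(\st^{-1}\Lambda\otimes\id),\qquad \st_\gamma=(\st\otimes\st)(\id\otimes\omega\otimes\id)(\Delta\otimes\Delta),
\end{equation}
placed in factor $i$ for the first two, and in factors $i,i+1$ for the third. The action on $\Ext^m_\cC(X,L^{\otimes g})$ is by pushforward \cite{LMSS}. If $\cC$ is semisimple, one gets the WRT representation on $Z_\cC(\Sigma_g^X)=\Hom_\cC(X,L^{\otimes g})$.

If $\cC=H\text{-mod}$, then $L=H^*$, the coproduct is dual to the product of $H$, and $i_X$ takes matrix coefficients. In this case \eqref{eqTwists} is \cite[Prop.\,5.22]{Fai}, transported by the isomorphism of \cite[\S5.2.3]{Fai}. We use that isomorphism to identify $M$ with $L^{\otimes g}$, and $V^m(\Sigma_g^X)$ with $\Ext^m_H(X,L^{\otimes g})$. We omit $X$ when it is the trivial module.

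Let $\Gamma$ be the free group on the Lickorish generators. Formulas \eqref{eqTwists} turn all our projective representations into linear representations of $\Gamma$, and we will prove isomorphisms of $\Gamma$-modules.

\subsection{Small quantum groups}
\noindent\textbf{Assumption:} from now on $\mathfrak g$, $r$, $\ell$ and $u$ are as in Theorem \ref{introGeneric}, and $\cC$ is the category of finite-dimensional $u$-modules.

\smallskip
Let $\mathbb Y\subset\mathbb X$ be the root and weight lattices, and let $W$ be the Weyl group. Let $\cP$ be the category of tilting modules over Lusztig's quantum group with weights in $\mathbb Y$. Let $I$ be the set of dominant weights of $\mathbb Y$ in the open fundamental alcove.
\begin{enumerate}[label=(Q\arabic*),itemsep=.2em]
\item The category $\cC$ is modular, and restriction $\cP\to\cC$ is a ribbon functor \cite{Lyu}. The quotient $\cA$ of $\cP$ by negligible morphisms is a semisimple modular category, with simple objects $T_\lambda$ for $\lambda\in I$ \cite{And,Saw}. (Its $S$-matrix is proportional to the Fourier transform on anti-invariant functions on $\mathbb Y/\ell\mathbb Y$.)
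\item The ring $\cO=\Ext^\bullet_u(\one,\one)$ is the coordinate ring of the nilpotent cone, generated in degree $2$. In particular it is a domain of dimension $2r$. Every $\Ext^\bullet_u(X,Y)$ is a finitely generated $\cO$-module \cite{GK}, \cite[\S1.1]{Bez}.
\item If $T\in\cP$ is indecomposable and $T\not\cong\one$, then $\Ext^\bullet_u(\one,T)$ is a torsion $\cO$-module. For $\lambda\in I\setminus\{0\}$, the module $T_\lambda$ has no composition factor in the principal block of $u$.
\item The objects of $\cP$ generate $D^b(\cC)$ under shifts, cones and direct summands.
\end{enumerate}

We explain how (Q3) and (Q4) follow from the literature. By the linkage principle \cite{AJS}, simple modules in the principal block of $u$ have highest weight in $W\cdot0+\ell\mathbb X$. Our assumption on $\ell$ gives $\mathbb Y\cap\ell\mathbb X=\ell\mathbb Y$. This proves (Q3) when the highest weight of $T$ is not of the form $w\cdot 0$ with $w\in W\ltimes\ell\mathbb Y$. For highest weight $w\cdot0$ we use Bezrukavnikov's proof of Humphreys' conjecture \cite[Thm.\,1 and \S3.2]{Bez}: the support of $\Ext_u^\bullet(\one,T)$ is empty or is the closure of the nilpotent orbit attached to the two-sided cell of $w$. The regular orbit is attached to the cell $\{1\}$.

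For (Q4), take a simple $u$-module of restricted highest weight $\lambda$, and choose a dominant $\nu$ with $\lambda+\ell\nu\in\mathbb Y$. By the tensor product theorem, our module is a summand of the restriction of the simple module of highest weight $\lambda+\ell\nu$. The latter is quasi-isomorphic to a bounded complex of objects of $\cP$.

\section{The coend at the generic point of the nilpotent cone}

\subsection{The localized category}
The ring $\cO$ is concentrated in even degrees. It acts on graded morphisms of $D^b(\cC)$ by tensor product, and both composition and tensor product are $\cO$-bilinear. For $X,Y\in D^b(\cC)$ consider the $\mathbb Z/2$-graded $\KK$-vector space
\[ \Hom^\bullet_\cT(X,Y)=\KK\otimes_\cO\textstyle\bigoplus_m\Hom_{D^b(\cC)}(X,Y[m]). \]
It is finite-dimensional by (Q2). Let $\cT$ be the category with the objects of $D^b(\cC)$ and with the even parts of these spaces as morphisms. It is a $\KK$-linear rigid braided category, and the obvious functor $F:D^b(\cC)\to\cT$ is braided monoidal. Since $\KK$ is flat over $\cO$, distinguished triangles give long exact sequences for $\Hom^\bullet_\cT$ in both variables.

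In $\cT$ we have $X[2]\cong X$. The object $\one[1]$ has trivial double braiding with every object, and its braiding with itself is $-1$. So the finite sums of $\one$ and $\one[1]$ form a copy of the category of super vector spaces over $\KK$, which is transparent in $\cT$.

\begin{proposition}\label{propSemisimple}
1. The functor $\cP\to\cT$ factors through $\cA$. For $T,T'\in\cP$ we have $\Hom^\bullet_\cT(T,T')=\KK\otimes\Hom_\cA(T,T')$, which is purely even.\\
2. The category $\cT$ is semisimple. Its simple objects are $T_\lambda$ and $T_\lambda[1]$ for $\lambda\in I$.
\end{proposition}
\begin{proof}
1. By duality we may take $T=\one$. Write $T'=\one^{\oplus k}\oplus T''$, where $T''$ has no trivial summand. By (Q3), $\Hom^\bullet_\cT(\one,T')=\KK^k$ in even degree, and a morphism $\one\to T'$ of $\cP$ is sent to its component in $\one^{\oplus k}$. The negligible morphisms are exactly those for which this component vanishes.

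2. Let $s$ run through the objects $T_\lambda$ and $T_\lambda[1]$. By item 1 these are pairwise orthogonal and have endomorphism ring $\KK$. Given $X$, consider the evaluation morphism
\[ X'=\textstyle\bigoplus_s s\otimes\Hom_\cT(s,X)\longrightarrow X. \]
The induced map $\Hom_\cT^\bullet(Y,X')\to\Hom_\cT^\bullet(Y,X)$ is bijective for $Y=T_\lambda$. Negligible tilting modules vanish in $\cT$, so it is bijective for all $Y\in\cP$. By the five lemma and (Q4) it is bijective for all $Y$. Hence $X'\cong X$.
\end{proof}

We will regard objects and morphisms of $\cA$ as lying in $\cT$. Let $e\in u$ be the central idempotent of the principal block. Let $L_0\subset L=u^*$ consist of the forms supported on $eu$. It is a direct summand of $L$, both as a module and as a coalgebra. Put
\[ B=F(L),\qquad N=F(L_0). \]

\begin{proposition}\label{propRank}
We have $N\cong(\one\oplus\one[1])^{\otimes 2r}$. In particular $N$ is a super vector space of total dimension $2^{2r}$.
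\end{proposition}
\noindent The proof is given in Appendix \ref{appKoszul}.

\subsection{Factorization of the coend}
The object $B$ is a Hopf algebra in $\cT$. It inherits $\omega$, $\vartheta$ and $\Lambda$, and we keep these names. Let $L_\cA=\bigoplus_\lambda T_\lambda^*\otimes T_\lambda$ be the coend of $\cA$, and let $j:L_\cA\to B$ have components $F(i_{T_\lambda})$. Then $j\circ i^\cA_T=F(i_T)$ for every $T\in\cP$, because both sides are additive in $T$ and vanish for negligible $T$. The defining formulas of \S\ref{secCoend} now show that $j$ is a morphism of Hopf algebras which preserves $\omega$ and $\vartheta$.

Since $\omega_\cA$ is non-degenerate, there are unique morphisms $\pi,\pi':B\to L_\cA$ with
\[ \omega_\cA(\pi\otimes\id)=\omega(\id\otimes j),\qquad\omega_\cA(\id\otimes\pi')=\omega(j\otimes\id). \]
They are transposes of $j$ for Hopf pairings, so they are morphisms of Hopf algebras. Moreover $\pi j=\pi'j=\id$. We identify $L_\cA$ with its image under $j$.

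\begin{lemma}\label{lemCoradical}
Let $p:B\to B/L_\cA$ be the projection. For large $\nu$, the iterated coproduct $\Delta^{(\nu)}:B\to B^{\otimes \nu}$ satisfies $p^{\otimes\nu}\circ\Delta^{(\nu)}=0$.
\end{lemma}
\begin{proof}
The coaction $\delta_X=(\id\otimes i_X)(\mathrm{coev}_X\otimes\id):X\to X\otimes L$ is a natural transformation between exact functors. Applied termwise to complexes, it gives a natural transformation on $\cT$ which commutes with shifts. The composite $(\id\otimes p)\delta$ vanishes on $T_\lambda$ and on $T_\lambda[1]$. By Proposition \ref{propSemisimple} it vanishes on all objects. Hence $p\circ F(i_X)=0$ for every $u$-module $X$.

Let $L'\subset L$ be the space of forms which vanish on the Jacobson radical $J$ of $u$. It is the direct sum of the modules $X^*\otimes X$ over the simple modules $X$, embedded by the $i_X$. So $p$ vanishes on $F(L')$, and by the long exact sequence it factors through $F(L/L')$. Finally, if $J^\nu=0$, the map $L\to(L/L')^{\otimes\nu}$ induced by $\Delta^{(\nu)}$ is zero, being the transpose of the product $J^{\otimes\nu}\to u$.
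\end{proof}

\begin{lemma}\label{lemCoinv}
$N$ is the object of coinvariants of the coaction $(\id\otimes\pi)\Delta$ on $B$. The same holds with $\pi'$ in place of $\pi$.
\end{lemma}
\begin{proof}
The unit $\one=T_0^*\otimes T_0$ is a direct summand of the coalgebra $L_\cA$; let $\epsilon_0:L_\cA\to\one$ be the projection onto it. The coinvariants are the image of $(\id\otimes\epsilon_0\pi)\Delta$. On the other hand $N$ is the image of $(\id\otimes e)\Delta$, where $e$ now denotes evaluation at $e$. It suffices to show that $e=\epsilon_0\pi$.

Both are idempotents in the convolution algebra $\Hom_\cT(B,\one)$, and $e$ is central. By (Q3) they agree on $L_\cA$. So their difference $z$ factors through $p$, and $z$ is nilpotent by Lemma \ref{lemCoradical}. A difference of commuting idempotents satisfies $z^3=z$, whence $z=0$. The argument for $\pi'$ is the same.
\end{proof}

To state the main result of this section, let $U$ be a finite-dimensional odd vector space, and give $\ext U$ the Hopf structure in which $U$ is primitive. We identify an even linear form $z$ on $\ext U$ with the operator $(\id\otimes z)\Delta$. This operator is an even polynomial $z(\partial)$ in the odd partial derivatives. Convolution becomes multiplication of polynomials, and the form $z\circ\mu$ on $\ext U\otimes\ext U$ becomes $z(\partial'+\partial'')$.

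\begin{theorem}\label{thmFactorization}
1. $N$ is a central Hopf subalgebra of $B$, and multiplication is an isomorphism of Hopf algebras $N\otimes L_\cA\to B$. Under this isomorphism
\[ \omega=\omega_N\otimes\omega_\cA,\qquad\vartheta=\vartheta_N\otimes\vartheta_\cA,\qquad\Lambda=\Lambda_N\otimes\Lambda_\cA, \]
where $\omega_N,\vartheta_N$ are the restrictions to $N$, and $\Lambda_N$ is the integral of $N$ with $\bar\vartheta_N\Lambda_N=1$.\\
2. We have $N=\ext U$, where $U$ has a basis of odd primitive elements $x_1,y_1,\ldots,x_r,y_r$ such that, with $Q(\partial)=\sum_k\partial_{y_k}\partial_{x_k}$,
\[ \vartheta_N=\exp Q(\partial),\qquad\omega_N=\exp\bigl(Q(\partial')+Q(\partial'')-Q(\partial'+\partial'')\bigr). \]
\end{theorem}
\begin{proof}
\emph{Step 1: the Hopf structure.} By construction $N$ is a subcoalgebra. By Lemma \ref{lemCoinv} it is also a subalgebra, and $\pi$ and $\pi'$ restrict to $\eta\varepsilon$ on it. In particular $N\cap L_\cA=\one$, so $N/\one$ embeds in $B/L_\cA$. Lemma \ref{lemCoradical} then shows that the coalgebra $N$ is connected. Hence $N$ is a Hopf subalgebra.

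The maps $j$ and $\pi$ make $B$ a right Hopf module over $L_\cA$. The fundamental theorem of Hopf modules holds in braided categories \cite{BD}, and it says that multiplication $N\otimes L_\cA\to B$ is an isomorphism.

The transformation $\sigma$ of (L3) extends to $\cT$ in the same way as $\delta$. It agrees with the braiding on $\one$ and on $\one[1]$, hence on $N$ by Proposition \ref{propRank}. The equality $\mu\sigma=\mu$ therefore says that $N$ is central. Since $N$ is central and transparent, our isomorphism is one of Hopf algebras.

\emph{Step 2: the forms.} Because $\pi$ and $\pi'$ are trivial on $N$, the restrictions of $\omega$ to $N\otimes L_\cA$ and to $L_\cA\otimes N$ equal $\varepsilon\otimes\varepsilon$. As $\omega$ is a Hopf pairing, it follows that $\omega=\omega_N\otimes\omega_\cA$. In particular $\omega_N$ is non-degenerate. The subcoalgebras $N$ and $L_\cA$ are stable under $\st^{-1}$, so (L2) gives
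\[ \bar\vartheta\mu|_{N\otimes L_\cA}=\varepsilon\st^{-1}\otimes\varepsilon\st^{-1}=\bar\vartheta_N\otimes\bar\vartheta_\cA . \]
Taking convolution inverses yields $\vartheta=\vartheta_N\otimes\vartheta_\cA$.

\emph{Step 3: the structure of $N$.} The Hopf superalgebra $N$ is commutative and has a non-degenerate Hopf pairing with itself, so it is also cocommutative. In characteristic $0$, a connected cocommutative Hopf superalgebra is the enveloping algebra of its primitive elements \cite[\S3]{Kos}. Since $N$ is finite-dimensional, the space $U$ of primitive elements is purely odd, and $N=\ext U$. Proposition \ref{propRank} gives $\dim U=2r$.

The forms $\vartheta_N$ and $\omega_N$ are even and have constant term $1$. So $\vartheta_N=\exp Q(\partial)$ and $\omega_N=\exp b(\partial',\partial'')$ for even polynomials $Q$ and $b$ without constant term. The Hopf pairing axioms say that $b$ is additive in each argument, so $b$ is bilinear. It is non-degenerate because $\omega_N$ is. Now (L2) reads
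\[ b(\partial',\partial'')=Q(\partial')+Q(\partial'')-Q(\partial'+\partial''). \]
Thus $Q$ has no component of degree greater than $2$, and it is a non-degenerate alternating $2$-form. A symplectic basis gives item 2.

\emph{Step 4: the integral.} The top exterior power of $U$ is even and consists of integrals of $N$, and $\bar\vartheta_N$ does not vanish on it. This defines $\Lambda_N$. Integrals of $B$ are unique up to a scalar. Both $\Lambda$ and $\Lambda_N\otimes\Lambda_\cA$ are integrals on which $\bar\vartheta$ takes the value $1$, so they are equal.
\end{proof}

\section{Topological applications}

\subsection{Projective representations of mapping class groups}
Formulas \eqref{eqTwists} make sense for $N$, and define an action of $\Gamma$ on $N^{\otimes g}$.

\begin{lemma}\label{lemFock}
We have $N^{\otimes g}\cong\KK\otimes\mathcal F_g$ as $\mathbb Z/2$-graded $\Gamma$-modules.
\end{lemma}
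\begin{proof}
By Theorem \ref{thmFactorization}(2), all the operators are tensor products over $k=1,\ldots,r$ of even operators on $\ext(x_k,y_k)^{\otimes g}$. So we may assume $r=1$. Denote by $x_i,y_i$ the generators of the $i$-th factor of $N^{\otimes g}$.

We have $\st^{-1}(xy)=xy-1$, so $\st^{-1}\Lambda_N=1-xy=\exp(-xy)$. The operator $\st_\gamma$ is
\[ \exp\bigl(2Q(\partial')+2Q(\partial'')-Q(\partial'+\partial'')\bigr)=\exp Q(\partial'-\partial''). \]
Hence the twists about $\alpha_i,\beta_i,\gamma_i$ act by
\[ \exp(\partial_{y_i}\partial_{x_i}),\qquad\exp(-x_iy_i),\qquad\exp\bigl((\partial_{y_i}-\partial_{y_{i+1}})(\partial_{x_i}-\partial_{x_{i+1}})\bigr). \]
The operators $a_i=\partial_{y_i}$ and $b_i=x_i$ anticommute. Applying monomials in them to the vector $y_1\cdots y_g$ identifies $N^{\otimes g}$ with $\ext(a_1,b_1,\ldots,a_g,b_g)$, and shifts the parity by $g$. Under this identification $y_i$ becomes $\partial_{a_i}$ and $\partial_{x_i}$ becomes $\partial_{b_i}$.

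Give the span of the $a_i,b_i$ the symplectic form with $\langle a_i,b_{i'}\rangle=\delta_{ii'}$, and let $\iota_v$ be contraction with $\langle v,-\rangle$. The three operators are then $\exp(v\,\iota_v)$ for $v=a_i$, $b_i$ and $a_i-a_{i+1}$. The operator $\exp(v\,\iota_v)$ is the automorphism of the exterior algebra induced by the transvection $h\mapsto h+\langle v,h\rangle v$. These transvections give the action of the Lickorish twists on $H_1(\Sigma_g)$; for the opposite handedness convention, replace $b_i$ by $-b_i$.
\end{proof}

\begin{theorem}\label{thmGeneric}
For every $X\in\cC$ and $g\geq1$ there is an isomorphism of $\mathbb Z/2$-graded $\Gamma$-modules
\[ \KK\otimes_\cO V^\bullet(\Sigma_g^X)\;\cong\;\bigoplus_{\lambda\in I}\bigl(\KK\otimes_\cO\Ext^\bullet_u(X,T_\lambda)\bigr)\otimes Z_\cA(\Sigma_g^{T_\lambda})\otimes\mathcal F_g, \]
where $\Gamma$ acts trivially on the first factor. In particular $\KK\otimes_\cO V^\bullet(\Sigma_g)\cong\KK\otimes E$.
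\end{theorem}
\begin{proof}
The left-hand side is $\Hom_\cT^\bullet(X,B^{\otimes g})$, with $\Gamma$ acting on $B^{\otimes g}$ by \eqref{eqTwists}. By Theorem \ref{thmFactorization}(1), each operator in \eqref{eqTwists} is the tensor product of the corresponding operators for $N$ and for $L_\cA$. Since $N$ is transparent, we get $B^{\otimes g}\cong L_\cA^{\otimes g}\otimes N^{\otimes g}$ compatibly with $\Gamma$. Now use $L_\cA^{\otimes g}=\bigoplus_\lambda T_\lambda\otimes Z_\cA(\Sigma_g^{T_\lambda})$ and Lemma \ref{lemFock}. For $X=\one$ only $\lambda=0$ contributes, by (Q3).
\end{proof}

\begin{corollary}\label{corLargeDegree}
There are an even integer $m_0$, an odd integer $m_1$, and $\Gamma$-linear maps $E^{\bar 0}\to V^{m_0}(\Sigma_g)$ and $E^{\bar 1}\to V^{m_1}(\Sigma_g)$ whose $\cO$-linear extension $\cO\otimes E\to V^\bullet(\Sigma_g)$ is injective with torsion cokernel. In degree $m$ this cokernel has dimension $O(m^{2r-2})$.
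\end{corollary}
\begin{proof}
Fix a parity $\bar p$, and let $V^{\bar p}$ be the sum of the spaces $V^m(\Sigma_g)$ of that parity. The group $\Gamma$ is finitely generated and $E^{\bar p}$ is finite-dimensional, so $\Hom_\Gamma(E^{\bar p},-)$ commutes with direct sums and with localization. Hence the $\KK$-space of $\Gamma$-linear maps $\KK\otimes E^{\bar p}\to\KK\otimes_\cO V^{\bar p}$ is spanned by finitely many maps $\phi_i$, each sending $E^{\bar p}$ into a single degree. After multiplying them by powers of a non-zero element of degree $2$ in $\cO$, we may assume that this degree $m_p$ is the same for all $i$.

By Theorem \ref{thmGeneric}, $\det(\sum c_i\phi_i)$ is a non-zero polynomial in the $c_i$ with coefficients in $\KK$. As $\CC$ is infinite, it is non-zero at some complex point. This gives a map $\cO\otimes E\to V^\bullet(\Sigma_g)$ which becomes bijective over $\KK$. It is injective because its source is torsion-free. Its cokernel is a finitely generated graded module of dimension at most $2r-1$, which gives the estimate.
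\end{proof}

\begin{remark}\label{rmkTorsion}
Suppose that $\mathfrak g$ has rank at least $2$, and let $X$ be the simple module of highest weight $(\ell-1)\varpi_1$. It is not projective, and it is linked to no $T_\lambda$. View the idempotent $e_X$ of its block as a morphism $L\to\one$. It vanishes on $L_\cA$, so $F(e_X)$ is a nilpotent idempotent by Lemma \ref{lemCoradical}. Thus $e_X$ is a torsion element of $\Ext^\bullet_u(L,\one)$.

On the other hand, $\cO\cdot\id_X$ is infinite-dimensional. Otherwise (Q2) would give $X$ finite projective dimension, which over the self-injective algebra $u$ would make it projective. Since $(\id\otimes e_X)\delta_X=\id_X$, the module $\cO\cdot e_X$ is infinite-dimensional too. Finally, $L$ is self-dual and is a direct summand of $L^{\otimes g}$. So $V^\bullet(\Sigma_g)$ has torsion in infinitely many degrees.
\end{remark}

\subsection{The case of $\mathfrak{sl}_2$}
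Here $r=1$, and $\cA$ is the $SO(3)$ category. The principal block has two simple modules: $\one$, and the module $\mathsf S$ of dimension $\ell-1$. We use three known facts.
\begin{itemize}[itemsep=0em]
\item The adjoint representation of $u$, which is isomorphic to $L$, is a direct sum of simple and projective modules \cite[Main theorem]{Ost}.
\item A tensor product of simple modules is a direct sum of simple and projective modules, by the quantum Clebsch--Gordan rule.
\item The $m$-th term in the minimal projective resolution of $\one$ is a sum of $m+1$ copies of the projective cover of $\one$ if $m$ is even, and of $\mathsf S$ if $m$ is odd (see e.g. \cite{LQ}).
\end{itemize}

\begin{theorem}\label{thmSl2}
Let $\mathfrak g=\mathfrak{sl}_2$ and $g\geq1$. There are non-isomorphic simple $\cL^{\inv}_{g,0}(u)$-modules $D^{\bar0}$ and $D^{\bar1}$ such that
\[ V^m(\Sigma_g)\cong(D^{\bar m})^{\oplus(m+1)}\qquad\text{for all } m\geq1 . \]
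As $\Gamma$-modules we have $D^{\bar m}\cong E^{\bar m}$. In particular $\dim V^m(\Sigma_g)=(m+1)\,2^{2g-1}\dim Z_\cA(\Sigma_g)$. Moreover $D^{\bar0}$ is a quotient of $V^0(\Sigma_g)$, while $D^{\bar1}$ is not a subquotient of the $\cL^{\inv}_{g,0}(u)$-module $V^0(\Sigma_g)$.
\end{theorem}
\begin{proof}
By \cite[Prop.\,A.1]{Fai}, the action on $M=L^{\otimes g}$ identifies $\cL_{g,0}(u)$ with $\End_\CC(M)$ and $\cL_{g,0}^{\inv}(u)$ with $\End_u(M)$. The first two facts above give a decomposition
\[ M=(\one\otimes D^{\bar0})\oplus(\mathsf S\otimes D^{\bar1})\oplus M', \]
where $D^{\bar 0},D^{\bar 1}$ are multiplicity spaces, and $M'$ is a sum of projective modules and of simple modules outside the principal block. Neither $\one$ nor $\mathsf S$ is a summand of $M'$, so any composite $\one\to M'\to\one$ or $\mathsf S\to M'\to\mathsf S$ is zero. Taking diagonal components is therefore a surjective algebra morphism
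\[ \End_u(M)\to\End_\CC(D^{\bar0})\times\End_\CC(D^{\bar1}). \]
For $m\geq1$ we have $\Ext^m_u(\one,M')=0$, and hence
\begin{equation}\label{eqSl2}
V^m(\Sigma_g)=\bigl(\Ext^m_u(\one,\one)\otimes D^{\bar0}\bigr)\oplus\bigl(\Ext^m_u(\one,\mathsf S)\otimes D^{\bar1}\bigr).
\end{equation}
This decomposition is $\cO$-linear, and $\End_u(M)$ acts through its diagonal components. The third fact now gives $V^m(\Sigma_g)\cong(D^{\bar m})^{\oplus(m+1)}$.

The third fact also shows that $\Ext^\bullet_u(\one,\mathsf S)$ is odd and has the same leading growth as $\cO$, so it has rank $1$. Sum \eqref{eqSl2} over $m\geq1$ and localize; leaving out degree $0$ does not affect the localization. Theorem \ref{thmGeneric} then gives $\KK\otimes D^{\bar m}\cong\KK\otimes E^{\bar m}$. The determinant argument of Corollary \ref{corLargeDegree} yields $D^{\bar m}\cong E^{\bar m}$. In particular both spaces $D^{\bar m}$ are non-zero, so they are simple and non-isomorphic $\End_u(M)$-modules.

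Finally, the projection $\Hom_u(\one,M)\to D^{\bar0}$ is onto and $\End_u(M)$-linear. The projector of $M$ onto $\mathsf S\otimes D^{\bar1}$ kills $\Hom_u(\one,M)$ and is the identity on $D^{\bar1}$.
\end{proof}

The ordinary quantum Hamiltonian reduction divides out all invariant elements of the left ideal $\cL\,\mathfrak i_\partial(\cL_{0,1}^+)$. These elements kill $V^0$, but they cannot replace $\mathcal J$ in Proposition \ref{propIdeal}:

\begin{corollary}\label{corNoReduction}
For $\mathfrak g=\mathfrak{sl}_2$ and $g\geq1$, some invariant element of $\cL_{g,0}(u)\,\mathfrak i_\partial(\cL_{0,1}^+)$ acts as the identity on $V^m(\Sigma_g)\neq0$ for all odd $m$.
\end{corollary}
\begin{proof}
By (B2) and the bijectivity of $\Phi$, the common kernel in $M$ of the operators $\mathfrak i_\partial(\cL^+_{0,1})$ is $M^{\inv}$. The left ideal which they generate in the matrix algebra $\End_\CC(M)$ therefore consists of all operators vanishing on $M^{\inv}$. It contains the projector onto $\mathsf S\otimes D^{\bar1}$.
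\end{proof}

\begin{corollary}
Let $\mathfrak g=\mathfrak{sl}_2$, $g\geq2$ and $m\geq1$. A mapping class acts on $V^m(\Sigma_g)$ by a scalar if and only if it acts by a scalar on $Z_\cA(\Sigma_g)$ and by $\pm1$ on $H_1(\Sigma_g)$.
\end{corollary}
\begin{proof}
A tensor product of invertible operators is scalar exactly when both factors are. For $g\ge2$, a symplectic matrix is scalar on $\ext^{\mathrm{odd}}H_1$, or on $\ext^{\mathrm{even}}H_1$, exactly when it is $\pm1$.
\end{proof}

\subsection{Invariants of 3-manifolds}
Let $\mathsf M$ be a rational homology sphere, obtained by surgery on a link with $n$ components. Let $(l_{ii'})$ be the linking matrix, with $n_+$ positive and $n_-$ negative eigenvalues. In any modular category the link defines a morphism $\phi:L^{\otimes n}\to\one$, and
\begin{equation}\label{eqSurgery}
(\vartheta\Lambda)^{-n_+}\,(\bar\vartheta\Lambda)^{-n_-}\,\phi(\Lambda^{\otimes n})
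\end{equation}
is an invariant of $\mathsf M$ \cite{Lyu}. It does not depend on the scaling of $\Lambda$. For $\cC$ it is the Hennings invariant $\psi(\mathsf M)$, and for $\cA$ it is the WRT invariant $\tau(\mathsf M)$ \cite{Ker97}.

\begin{theorem}\label{thmHennings}
We have $\psi(\mathsf M)=|H_1(\mathsf M;\mathbb Z)|^r\,\tau(\mathsf M)$.
\end{theorem}
\begin{proof}
By \cite{BV}, $\phi$ is given by a Hopf diagram which does not depend on the category. This is a composite of tensor products of braidings, of $\Delta$, $\varepsilon$ and $S^{\pm1}$, of twists $\vartheta$ and $\bar\vartheta$, and of clasps $\omega$ and $\omega(S\otimes\id)$. The functor $F$ is injective on $\End(\one)=\CC$. So Theorem \ref{thmFactorization}(1) shows that $\psi(\mathsf M)$ is the product of $\tau(\mathsf M)$ and of the expression \eqref{eqSurgery} computed in $N$.

The Hopf superalgebra $N$ is cocommutative, and its antipode is $-1$ on $U$. Hence $\phi_N$ is the convolution product of the twists and clasps of the diagram, with a sign change of the variables for each antipode. By Theorem \ref{thmFactorization}(2), each twist or clasp contributes to $\log\phi_N$ what it contributes to the linking form. Thus
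\[ \phi_N=\exp\Bigl(\sum_{k=1}^r\sum_{i,i'=1}^n l_{ii'}\,\partial_{y_{k,i}}\partial_{x_{k,i'}}\Bigr). \]
Rescale $\Lambda_N$ to $\prod_kx_ky_k$. Then $\phi_N(\Lambda_N^{\otimes n})=\det(l_{ii'})^r$, $\vartheta_N\Lambda_N=1$ and $\bar\vartheta_N\Lambda_N=(-1)^r$. So \eqref{eqSurgery} for $N$ equals $|\det(l_{ii'})|^r=|H_1(\mathsf M;\mathbb Z)|^r$.
\end{proof}

\appendix
\section{Proof of Proposition \ref{propRank}}\label{appKoszul}
We show that $L_0$, viewed as a module over $u\otimes u$, is generically a Koszul object for the diagonal in the square of the nilpotent cone.

Let $\mathcal D=D^b((u\otimes u)\text{-mod})$. Its cohomology ring is $\cO_2=\cO\otimes\cO$. Let $\mathfrak p\subset\cO_2$ be the kernel of the product $\cO_2\to\cO$. Restriction along the coproduct gives a functor $\res:\mathcal D\to D^b(\cC)$, which is monoidal thanks to the $R$-matrix. It is therefore $\cO_2$-linear, where $\cO_2$ acts on $D^b(\cC)$ through $\cO_2/\mathfrak p=\cO$.

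Let $\mathbb L$ be $u^*$ with the action $((a\otimes b)\varphi)(h)=\varphi(S(a)hb)$, and let $\mathbb L_0=(e\otimes e)\mathbb L$. Since $S(e)=e$, we have $\res\mathbb L_0=L_0$. Evaluation at $1\in u$ gives a natural isomorphism $\Hom_{u\otimes u}(Z,\mathbb L)\cong\Hom_u(\res Z,\one)$. Its inverse sends a form $f$ to the map $z\mapsto\bigl(h\mapsto f((1\otimes h)z)\bigr)$. As $\res$ is exact and preserves projectives, we obtain
\begin{equation}\label{eqAdj}
\Hom^\bullet_{\mathcal D}(Z,\mathbb L)\cong\Hom^\bullet_{D^b(\cC)}(\res Z,\one).
\end{equation}
In particular $\Hom^\bullet_{\mathcal D}(\one,\mathbb L_0)=\Hom^\bullet_{\mathcal D}(\one,\mathbb L)\cong\cO_2/\mathfrak p$. This module is generated by the morphism $\xi:\one\to\mathbb L_0$ which corresponds to $\id_\one$.

Choose a transcendence basis $z_1,\ldots,z_{2r}$ of $\KK$ consisting of elements of degree $2$ in $\cO$, and put $s_i=z_i\otimes1-1\otimes z_i$. The local ring $(\cO_2)_{\mathfrak p}$ is regular of dimension $2r$, and its cotangent space is $\Omega_{\KK/\CC}$. The $dz_i$ form a basis of this space, so the $s_i$ form a regular system of parameters. Define
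\[ C_0=\one,\qquad C_i=\mathrm{Cone}\bigl(s_i:C_{i-1}[-2]\to C_{i-1}\bigr),\qquad C=C_{2r}. \]
Since the $s_i$ form a regular sequence, the long exact sequences show by induction that
\[ \Hom^\bullet_{\mathcal D}(\one,C_i)_{\mathfrak p}=(\cO_2)_{\mathfrak p}/(s_1,\ldots,s_i), \]
generated by the canonical morphism $\one\to C_i$. For $i=2r$ this is the residue field $\KK$.

Since $s_i\in\mathfrak p$, the functor $\res$ sends the morphism $s_i$ to zero. So $\res C_i\cong\res C_{i-1}\oplus\res C_{i-1}[-1]$. It follows that $\res C\cong(\one\oplus\one[-1])^{\otimes2r}$, and that $\one\to\res C$ has a retraction. By \eqref{eqAdj}, followed by the projection onto $\mathbb L_0$, this retraction gives a morphism $f:C\to\mathbb L_0$ which extends $\xi$. Thus $f$ induces a bijection on $\Hom^\bullet_{\mathcal D}(\one,-)_{\mathfrak p}$.

Let $Z$ be the cone of $f$; it lies in the principal block of $\mathcal D$. We claim that
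\[ \Hom^\bullet_{\mathcal D}(T\boxtimes T',Z)_{\mathfrak p}=0 \]
for all indecomposable $T,T'\in\cP$. There are three cases.
\begin{itemize}[itemsep=0em]
\item If $T=T'=\one$, this is the bijection just proved.
\item If $T$ or $T'$ is $T_\lambda$ with $\lambda\in I\setminus\{0\}$, it follows from the block statement in (Q3).
\item If $T$ or $T'$ is negligible, then by Proposition \ref{propSemisimple} its identity is killed by some non-zero $z\in\cO$. Neither $z\otimes1$ nor $1\otimes z$ lies in $\mathfrak p$.
\end{itemize}
The simple $u\otimes u$-modules are external products of simple $u$-modules. So by (Q4) the objects $T\boxtimes T'$ generate $\mathcal D$, and $\Hom^\bullet_{\mathcal D}(Z,Z)_{\mathfrak p}=0$. This means that $\id_Z$ is killed by an element outside $\mathfrak p$. Hence $\id_{\res Z}$ is killed by a non-zero element of $\cO$, that is, $F(\res Z)=0$. By the long exact sequence $F(\res f)$ is an isomorphism, and $N\cong F(\res C)\cong(\one\oplus\one[1])^{\otimes2r}$.\qed

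\end{document}
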